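# Roughening and localization of the front in a ballistic annihilation model in $d$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Poisson gases of flat-faced particles start in opposite half-spaces, move toward each other at constant speed and annihilate on contact. On a line, the resulting front is known to be Brownian. We determine the order of its width in every higher dimension: it is $t^{1/4}$ for $d=2$, $(\ln t)^{1/2}$ for $d=3$, and bounded for $d\ge4$. The upper and lower bounds are rigorous and uniform in the width of the container, so they also give the crossover to Brownian motion in a tube.

## 1 Introduction

When two reactants are initially separated, the reaction takes place in a front, whose width is a sensitive probe of fluctuations. Such fronts have been studied extensively for diffusing particles [1]. Less is known when the particles fly freely until they react [2].

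Piasecki, Rey and Droz [3] solved the ballistic problem on a line, for velocities $\pm c$ and Poisson initial positions. Their front is asymptotically Gaussian, with width of order $t^{1/2}$. The same authors then localized it by means of correlated or inhomogeneous initial states [4]. Richardson [5] allowed a reaction probability smaller than one, and Malyshev, Manita and Zamyatin [6] found the speed of the front for finitely many velocities. All these results are one-dimensional.

The problem in higher dimensions was posed at the end of [3], and we know of no solution. Particles can now slip past each other, so the $k$-th $A$ no longer reacts with the $k$-th $B$, and the method of [3] is lost. We show that, in every dimension, the width has the order predicted by the Edwards–Wilkinson equation [7]. In particular, a homogeneous Poisson initial state gives a localized front precisely when $d\ge4$.

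Several earlier ideas enter the derivation. Treating the $A$ particles one at a time, as in [5], gives a first-come-first-served matching [8]. Such matchings have product-form stationary states [9], and our formula (7) is a version of that fact. A link between spatial matching and the Widom–Rowlinson gas appears in [10]. To control this stationary state we adapt the $L^2$ proof of the Brascamp–Lieb inequality [11,12] to a piecewise linear energy; see [13] for other degenerate convex energies. Linearized dynamics was used to bound surface fluctuations in [14], and diffusive spreading of perturbations was used to obtain lower bounds for load balancing in [15].

Section 2 defines the model and its front. Section 3 maps the dynamics exactly onto a filling process and estimates the fluctuations of that process. Section 4 states the results for the front and completes their proof, and Section 5 lists open questions. Three technical estimates are proved in the appendices.

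## 2 The model

Let $D=d-1\ge1$. Points of space are written $(x,u)$, where $x\in\mathbb R$ and the transverse coordinate $u$ lies in a $D$-dimensional torus of integer side $L$, or in $\mathbb R^D$ if $L=\infty$.

The particles are translates of a right cylinder with convex base and axis along $x$. Examples are parallel cubes, and discs facing the direction of motion. The abscissa of a particle is that of its leading face. An $A$ at transverse position $a$ and a $B$ at $u$ are on a collision course when $u$ belongs to the *window* $a+K$. Here $K$ is a symmetric convex body, and we choose the transverse unit of length so that its volume is $|K|=1$.

At $t=0$ the $A$'s form a Poisson process of density $\rho^A$ in $x<0$, with velocity $+c$ along the $x$ axis. The $B$'s form an independent Poisson process of density $\rho^B$ in $x>0$, with velocity $-c$. Like particles do not interact, and unlike particles disappear on contact. Particles with the opposite velocities would never react and are omitted.

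Define
$$
\alpha=\frac{\rho^B}{\rho^A+\rho^B},\qquad \beta=1-\alpha,\qquad v=(\beta-\alpha)c .
$$
We measure time and displacement by
$$
\sigma=\frac{2c\rho^A\rho^B}{\rho^A+\rho^B}\,t,\qquad \xi=(\rho^A+\rho^B)(x-vt).\tag{1}
$$

We use two descriptions of the front.

*Local position.* Fill the half-line $\{x>0\}\times\{u\}$ with test particles of type $B$, which are erased on contact with an $A$ but do not affect it. Let $X(u,t)$ be the left end of the set of surviving test particles, and $\xi(u,t)$ the corresponding displacement (1). This is the edge of the region in which $B$'s can still be found.

*Reaction rate.* Following a suggestion of [3], let $\xi_j$ be the displacements (1) of the annihilation events up to time $t$ in a column of unit cross-section. Put
$$
N(t)=\Big\langle\sum_j1\Big\rangle,\qquad W^2(t)=\frac1{N(t)}\Big\langle\sum_j\xi_j^2\Big\rangle ,
$$
where brackets denote averages.

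The answer will be expressed through
$$
\Phi(\sigma,L)=\frac{\sigma}{L^D}+\Gamma\big(\min(\sigma,L^2)\big),\qquad
\Gamma(r)=\begin{cases}\sqrt r,&d=2,\\ \ln r,&d=3,\\ 1,&d\ge4.\end{cases}\tag{2}
$$
The letters $C$ and $\gamma$ denote large and small positive constants. They may change from line to line and depend only on $K$ and $\rho^A/\rho^B$. "Large" means larger than such a constant, and $L$ is always assumed large.

## 3 Analytical solution

### 3.1 An exact filling process

Give an $A$ starting at abscissa $y<0$ the *depth* $s=\rho^A|y|$, and a $B$ starting at $x>0$ the depth $z=\rho^Bx$. Both gases then have unit density. The two trajectories cross at
$$
\sigma=\alpha s+\beta z,\qquad \xi=z-s.\tag{3}
$$

The crossing time increases with both depths. Hence a pair on a collision course reacts exactly when neither member reacts with a shallower partner. This recursion is solved by taking the $A$'s in order of increasing depth and letting each one remove the shallowest remaining $B$ in its window.

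The fate of an $A$ of depth at most $s$ depends only on chains of $A$'s with overlapping windows and decreasing depths. The mean number of such chains of length $n$ is at most $(Cs)^n/n!$. The construction therefore works for $L=\infty$ too, and at fixed $s$ its local observables agree with those of the torus with probability tending to one as $L\to\infty$. In the estimates of this section we take $L<\infty$.

Let $H_s(u)$ be the greatest depth reached by those $A$'s of depth at most $s$ whose window contains $u$, or $0$ if there are none. Only the region below the graph of $H_s$ has been explored. Given the history, the remaining $B$'s thus form a Poisson process of unit density above this graph.

Consequently the next $A$, at position $a$, explores a new volume $\eta$ which is exponential with mean one and independent of the history. It stops at the level $Z$ and changes $H$ into $H'$, where
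$$
\int_{a+K}(Z-H)_+\,du=\eta,\qquad 
H'=\begin{cases}\max(H,Z)&\text{on }a+K,\\ H&\text{elsewhere.}\end{cases}\tag{4}
$$
One may picture a volume $\eta$ of liquid poured into the window. The points $(s_j,a_j,\eta_j)$ form a Poisson process of intensity $ds\,da\,e^{-\eta}d\eta$. Rule (4) preserves the order of two profiles, commutes with vertical shifts and adds the volume $\eta$. In particular $\langle H_s(u)\rangle=s$.

By (3), a test particle of depth $z$ has been erased by time $\sigma$ exactly when $H_{(\sigma-\beta z)/\alpha}(u)\ge z$. Therefore
$$
\xi(u,t)=\sup\big\{r\in[-\sigma/\alpha,\sigma/\beta]:\ H_{s}(u)-s\ge r\ \text{ for } s=\sigma-\beta r\big\},\tag{5}
$$
and the set in (5) is an interval. Geometrically, complete the graph of $s\mapsto H_s(u)$ to a staircase and parametrize it by $\sigma=\alpha s+\beta z$. Along it $z=\sigma+\alpha\xi$ and $0\le dz/d\sigma\le1/\beta$.

The staircase also determines the reaction rate. Given $H$ and $a$, the level $Z$ has hazard rate $|\{u\in a+K:H(u)<z\}|$. Thus for any $f\ge0$,
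$$
\langle f(Z)\rangle=\Big\langle\int du\int_{H(u)}^{H'(u)}f(z)\,dz\Big\rangle .
$$
Summing over the $A$'s and using translation invariance, we obtain the exact relations
$$
N(t)=\sigma+\alpha\langle\xi(u,t)\rangle,\qquad 
N(t)W^2(t)=\Big\langle\int_0^\sigma\xi^2\,\frac{dz}{d\sigma'}\,d\sigma'\Big\rangle ,\tag{6}
$$
which also hold for $L=\infty$.

### 3.2 The stationary profile

Temporarily round the transverse positions to a lattice of small mesh $\varepsilon$. Let $K_a$ be the set of sites in $a+K$, so that $i\in K_a$ if and only if $a\in K_i$. We identify each site with its mesh cube and write $\int$ for $\varepsilon^D\sum$. All estimates will be uniform for small $\varepsilon$.

Consider two real fields $g,h$ on the sites, modulo a common additive constant, with density
$$
p(g,h)\ \propto\ \exp\Big(\int g-\int h\Big)\prod_a\prod_{i\in K_a}\mathbf 1\{g_a<h_i\}.\tag{7}
$$
Put
$$
G_i=\max_{a\in K_i}g_a,\qquad m_a=\min_{i\in K_a}h_i,\qquad z_S=\min_{i\in S}h_i .
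$$
The marginal densities of $g$ and $h$ are proportional to $e^{-\int(G-g)}$ and $e^{-U}$, where $U(h)=\int(h-m)$. Both energies are convex, homogeneous of degree one, and positive unless the field is constant. Hence (7) is normalizable.

*The law of $G$, modulo constants, is stationary under (4).* To see this, implement an arrival at $a$, which has rate $\varepsilon^D$, by raising $g_a$ to $Z$. This changes $G$ exactly as (4) prescribes. For a final state $g'$, let $A_a$ be the volume of the sites $i$ at which the maximum defining $G'_i$ is attained at $a$. From any $g_a<g'_a$, the density of the jump to $g'_a$ is $A_ae^{-\int(G'-G)}$. The probability flux into $g'$ through $a$ is therefore
$$
\varepsilon^D\int_{-\infty}^{g'_a}p(g)A_ae^{-\int(G'-G)}dg_a
=p(g')A_a\int_{-\infty}^{g'_a}\varepsilon^De^{-\varepsilon^D(g'_a-g_a)}dg_a=p(g')A_a .
$$
Since $\sum_aA_a=L^D$ almost everywhere, the total flux into $g'$ equals the flux out of it.

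For a random function $f$ on the torus, write $\|f\|^2=L^{-D}\langle\int|f|^2\rangle$. Wave vectors $k$ range over $(2\pi/L)\mathbb Z^D$. Appendices A and B establish the decomposition
$$
G(u)=\sum_{|k|\le1}\hat z(k)e^{ik\cdot u}+R(u),\qquad 
\|R\|\le C,\qquad \langle|\hat z(k)|^2\rangle\le\frac{C}{L^Dk^2}\quad(k\ne0).\tag{8}
$$

### 3.3 Upper bound for the flat initial state

Drive $H_s$, with $H_0=0$, and a stationary profile $G_s$ by the same arrivals, independent of $G_0$. At one arrival, denote their levels by $Z_H,Z_G$ and their increments by $b_H,b_G$.

We have $G'\ge Z_G$ on the window, with equality where $b_G>0$, and likewise for $H'$. Hence
$$
\int b_G(G'-H')\le\eta\,(Z_G-Z_H)\le\int b_H(G'-H').
$$
So $b=b_G-b_H$ satisfies $\int b=0$ and $\int b\,(G'-H')\le0$. For any smooth real $f$, the arrival changes $\int(G-H-f)^2$ by
$$
2\int b\,(G'-H'-f)-\int b^2\ \le\ -2\int b\,\big(f-f(a)\big)-\int b^2\ \le\int_{\rm window}\big(f-f(a)\big)^2 .
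$$
If $f$ is independent of the arrivals, summing and averaging gives
$$
\|G_s-H_s-f\|^2\le\|G_0-f\|^2+Cs\|\nabla f\|^2 .\tag{9}
$$

Let $s$ be large, and let $\Pi$ project on the modes $|k|\le s^{-1/2}$. Take for $f$ the corresponding part of the sum (8) for $G_0$. By (8) and stationarity, each of $\|G_0-f\|^2$, $s\|\nabla f\|^2$ and $\|(1-\Pi)G_s\|^2$ is at most
$$
C+\frac C{L^D}\sum_{0<|k|\le1}\min(s,k^{-2})\ \le\ C\,\Gamma\big(\min(s,L^2)\big).\tag{10}
$$
Since $(1-\Pi)f=0$, inequality (9) gives the same bound for $\|(1-\Pi)H_s\|^2$.

For the remaining modes we use the Poincaré inequality for Poisson processes [16]. It bounds the variance of a functional by the mean square change caused by adding one point, integrated against the intensity. Because (4) preserves order and adds prescribed volumes, an extra point with mark $\eta$ raises $H_s$ by a nonnegative function of integral $\eta$. Each Fourier coefficient of $H_s$ therefore has variance at most $2s/L^D$, and its mean vanishes for $k\neq0$. The modes $0<|k|\le s^{-1/2}$ thus also contribute at most (10).

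Now let $\varepsilon\to0$ at fixed $s$ and $L$. There are finitely many arrivals, and the level in (4) depends continuously on the profile in $L^1$ and on the window in measure. The rounded profiles therefore converge almost surely in $L^1$. Fatou's lemma and translation invariance give, for the original model,
$$
\big\langle(H_s(u)-\bar H_s)^2\big\rangle\le C\,\Gamma\big(\min(s,L^2)\big),\qquad 
\bar H_s=L^{-D}\sum_{s_j\le s}\eta_j .\tag{11}
$$
The spatial mean $\bar H_s$ has average $s$ and variance $2s/L^D$. Hence
$$
\big\langle(H_s(u)-s)^2\big\rangle\le C\,\Phi(s,L).\tag{12}
$$

### 3.4 Lower bound

Fix a large $s$ and write $\Phi=\Phi(s,L)$. Appendix C shows that there is a constant $\gamma_1\in(0,1)$ such that
$$
\Big\langle H_s(0)\sum_{s-\ell<s_j\le s}(\eta_j-1)\cos(k\cdot a_j)\Big\rangle\ge\frac\ell2
\qquad\text{if}\quad \frac{\sqrt\Phi}{\gamma_1}\le\ell\le\min\Big(s,\frac{\gamma_1}{k^2}\Big).\tag{13}
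$$

Let $\mathcal K=\{k:|k|\le\gamma_1\Phi^{-1/4}\}$ and $\ell_k=\min(s,\gamma_1/k^2)$. Since $\Phi\le2s$, inequality (13) applies to each pair $(k,\ell_k)$ with $k\in\mathcal K$. Add the corresponding random sums to obtain
$$
Y=\sum_j\chi(s_j,a_j)(\eta_j-1),\qquad 
\chi(r,a)=\sum_{k\in\mathcal K}\mathbf 1\{s-\ell_k<r\le s\}\cos(k\cdot a).
$$
With $\Sigma=\sum_{k\in\mathcal K}\ell_k$, inequality (13) and Parseval's identity give
$$
\big\langle(H_s(0)-s)Y\big\rangle\ge\Sigma/2,\qquad \langle Y^2\rangle=\int\chi^2=L^D\Sigma .
$$
Moreover $\chi^2\le(\#\mathcal K)^2\le L^D\Sigma$, so
$$
\langle Y^4\rangle=3\langle Y^2\rangle^2+9\int\chi^4\le12\langle Y^2\rangle^2 .
$$
Hölder's inequality now yields
$$
\big\langle|H_s(0)-s|^{4/3}\big\rangle^{3/4}\ge\gamma\,(\Sigma/L^D)^{1/2}.\tag{14}
$$

We claim that $\Sigma/L^D\ge\gamma\Phi$. If $s/L^D\ge\Phi/2$, the term $k=0$ suffices. Otherwise $\Phi\le2\Gamma(r)$, where $r=\min(s,L^2)$ is large. The spacing of the wave vectors is at most $2\pi r^{-1/2}$, and so
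$$
\frac{\Sigma}{L^D}\ \ge\ \gamma\int_{Cr^{-1/2}\le|k|\le\gamma\,\Gamma(r)^{-1/4}}\frac{d^Dk}{k^2}\ \ge\ \gamma\,\Gamma(r)
$$
in each of the three cases of (2). This proves the claim.

For any random variable $F$ one has $\langle|F|^{4/3}\rangle\le\langle|F|\rangle^{2/3}\langle F^2\rangle^{1/3}$. Thus (12) and (14) imply $\langle|H_s(0)-s|\rangle\ge\gamma\sqrt\Phi$. The positive and negative parts of $H_s(0)-s$ have equal means. Applying the Paley–Zygmund inequality to each of them, with (12), we find for both signs
$$
{\rm Prob}\Big(\pm\big(H_s(u)-s\big)\ge\gamma\sqrt{\Phi(s,L)}\Big)\ge\gamma .\tag{15}
$$
The local convergence noted in Section 3.1 extends (12) and (15) to $L=\infty$.

## 4 Results and interpretation

**Theorem.** *Let $d\ge2$. There are constants $C,\gamma>0$, depending only on $K$ and $\rho^A/\rho^B$, such that for $\sigma\ge C$ and $C\le L\le\infty$, with $\Phi=\Phi(\sigma,L)$,*
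$$
\gamma\Phi\le{\rm Var}\,\xi(u,t)\le\langle\xi(u,t)^2\rangle\le C\Phi,\tag{16}
$$
$$
\gamma\Phi\le W^2(t)\le C\Phi,\qquad |N(t)-\sigma|\le C\sqrt\Phi .\tag{17}
$$
*For fixed finite $L\ge C$, the variable $\xi(u,t)/\sqrt\sigma$ converges in law, as $t\to\infty$, to a centred Gaussian of variance $2/L^D$.*

*Proof.* Equation (5) and the monotonicity of $H_s$ in $s$ give $\alpha|\xi(u,t)|\le|H_\sigma(u)-\sigma|$. With (12), this proves the upper bound in (16).

Next take $r=\pm\gamma'\sqrt\Phi$ in (5), with $\gamma'$ small. Then $s=\sigma-\beta r\ge\sigma/2$ and $\Phi(s,L)\ge\Phi/2$. Hence (15) gives
$$
{\rm Prob}\big(\pm\xi(u,t)\ge\gamma'\sqrt\Phi\big)\ge\gamma\tag{18}
$$
for both signs, and the lower bound in (16) follows.

The estimate of $N(t)$ follows from (6) and (16). In particular $N(t)$ is of order $\sigma$. To estimate $W$, use $0\le dz\le d\sigma'/\beta$ and $dz=d\sigma'+\alpha\,d\xi$:
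$$
\frac1\beta\int_0^\sigma\xi^2d\sigma'\ \ge\ \int\xi^2dz\ \ge\ \int\xi_+^2\,dz\ =\ \int_0^\sigma\xi_+^2\,d\sigma'+\frac\alpha3\,\xi(u,t)_+^3 .
$$
The average of the left side is at most $C\sigma\Phi$, by (16) and, at early times, the bound $|\xi|\le C\sigma'$. The average of the right side is at least $\gamma\sigma\Phi$, by (18) applied for $\sigma/2\le\sigma'\le\sigma$. Together with (6), this proves (17).

Finally fix $L<\infty$. By (11), $H_s(u)-\bar H_s$ stays bounded in mean square. The compound Poisson variable $\bar H_s$ obeys the central limit theorem with variance $2s/L^D$. Taking $r$ proportional to $\sqrt\sigma$ in (5) transfers this limit to $\xi$. ∎

In infinite space the front therefore advances at the speed $v$, and both definitions of its width give
$$
\text{width}\ \asymp\ \begin{cases}t^{1/4},&d=2,\\ (\ln t)^{1/2},&d=3,\\ 1,&d\ge4,\end{cases}
$$
compared with $t^{1/2}$ for $d=1$. For $d\ge4$ the front is localized in the second-moment sense of [4], although the initial state is homogeneous and uncorrelated.

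In a tube, the Brownian term of (2) takes over at $\sigma$ of order $L^2$ for $d=2$, $L^2\ln L$ for $d=3$, and $L^{d-1}$ for $d\ge4$. The limiting variance is $2\sigma/L^D$, or $\lambda\tau/L^D$ in the notation of [3]. The one-dimensional law thus reappears as the last regime of a finite tube, with the variance divided by the cross-section.

These orders have a simple interpretation. A local excess of $A$'s digs into the $B$ gas, but later particles react first with the $B$'s that protrude, so the excess is shared with neighbouring columns. A mode of wave vector $k$ then accumulates noise only for a time of order $k^{-2}$, as the sum in (10) suggests.

## 5 Conclusions

We have found the order of the width of the ballistic annihilation front in every dimension $d\ge2$, together with its crossover in a tube. The marginal dimension for localization is three.

For $L=\infty$ we have not determined the amplitudes or the limiting shape of the distribution. Flat faces and velocities normal to the initial interface were used in (3), where they ensure that every $B$ meets the $A$'s in the same order. Spherical particles and oblique velocities require further arguments.

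## Appendix A. Local estimates in the stationary state

Given $g$, the variables $h_i-G_i$ are independent exponentials of rate $\varepsilon^D$. Hence, for any set $S$ of sites,
$$
{\rm Prob}(z_S>z\mid g)=\exp\Big(-\int_S(z-G)_+\Big).\tag{A.1}
$$
In particular $\int_S(z_S-G)_+$ is exponential with mean one. Exchanging the roles of the two fields shows that the same is true of $\int_{K_i}(m-G_i)_+$.

Let $n$ be the number of sites. The energy $U$ is homogeneous of degree one in $n-1$ variables, so $\langle U\rangle=n-1$. Also $\langle\int(h-G)\rangle=n$. Subtracting gives $\langle\int(G-m)\rangle=-1$. By translation invariance $\langle\int_{K_i}(G_i-m)\rangle<0$, and therefore
$$
\Big\langle\int_{K_i}|G_i-m|\Big\rangle\le2 .
$$
It follows that $\langle|G_i-G_j|\rangle\le8$ whenever $|K_i\cap K_j|\ge1/2$. Chaining such pairs, we get
$$
\langle|G_i-G_j|\rangle\le C(1+|i-j|).\tag{A.2}
$$

We now improve this to exponential tails. Let $\Lambda$ be a set of sites, $S\subset\Lambda$ and $i\in\Lambda$. In the following argument, constants may also depend on an upper bound for the diameter of $\Lambda$ and a positive lower bound for $|S|$. Put $S'=S\setminus\{i\}$, $\Delta=z_{S'}-G_i$, and
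$$
\psi(M)=\varepsilon^{-D}\,{\rm Prob}(h_i+M<z_{S'})=\varepsilon^{-D}\Big\langle1-e^{-\varepsilon^D(\Delta-M)_+}\Big\rangle .
$$
The condition $h_i+M<z_{S'}$ defines a convex set of pairs $(h,M)$. Marginals of log-concave functions are log-concave (Prékopa's theorem [17]), so $\psi$ is log-concave on $\mathbb R$.

We have $|S'|\,\Delta\le\int_{S'}(z_{S'}-G)_++\int_{S'}|G-G_i|$. By (A.2), this gives $\psi(0)\le\langle\Delta_+\rangle\le C_1$. By (A.1), (A.2) and Jensen's inequality,
$$
{\rm Prob}(\Delta\ge0)\ge\exp\Big(-\Big\langle\int_{S'}(G_i-G)_+\Big\rangle\Big)\ge p_0>0 .
$$
Take $M_0=4C_1/p_0$. For small $\varepsilon$ we get $\psi(-M_0)\ge p_0M_0/2=2C_1$. Log-concavity then forces $\psi(M)\le C_12^{-M/M_0}$ for $M\ge0$.

Summing over $i\in\Lambda$, and noting that ${\rm Prob}(\Delta>M+1)\le2\psi(M)$, we obtain
$$
{\rm Prob}(z_S-z_\Lambda>M)+{\rm Prob}(z_S-G_i>M)\le Ce^{-\gamma M}.\tag{A.3}
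$$

In a region of bounded size, choose a bounded number of cubes $S$, of side depending only on $K$, so that every window centred in the region contains one of them. Let $\Lambda$ contain all these windows. Then $z_\Lambda\le m_a\le\max_Sz_S$ throughout the region. Also $G_i\le\max_{a\in K_i}m_a$. Thus (A.3) has two consequences, uniformly in $L$ and in small $\varepsilon$:

**(i)** The oscillation $\Omega=\max m-\min m$ over a ball of fixed radius satisfies ${\rm Prob}(\Omega>M)\le Ce^{-\gamma_0M}$, where $\gamma_0$ depends only on $K$ and the radius.

**(ii)** All moments of the differences between the variables $G_i$, $m_a$ and $z_S$ are bounded, provided the sites involved are at bounded distances and $|S|$ is bounded below.

## Appendix B. Proof of the decomposition (8)

Take the radius in (i) to be ${\rm diam}\,K+2\sqrt D$, and set $\vartheta=\min(1/4,\gamma_0/8)$. Divide the torus into cubic cells of a fixed side $\delta$, with $1/\delta$ and $\delta/\varepsilon$ integers. Choose $\delta$ so small that, for sites $i,j$ in adjacent cells and all small $\varepsilon$,
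$$
|K_i\,\triangle\,K_j|\le\vartheta<|K_i\cap K_j| .
$$
The order of these choices matters: $\gamma_0$ does not depend on $\delta$.

Let $e=(Q,Q')$ run over the pairs of cells sharing a face. We shall prove that, for any numbers $J_e$,
$$
F=\sum_eJ_e(z_Q-z_{Q'})\quad\Longrightarrow\quad{\rm Var}\,F\le C\sum_e|J_e|^2.\tag{B.1}
$$
It suffices to treat real $J_e$.

**The Bochner identity.** Let $\varphi$ be smooth and compactly supported on the space of fields $h$ modulo constants. Put $\mathcal L\varphi=\nabla^2\varphi-\nabla U\cdot\nabla\varphi$, where $\nabla^2$ is the Laplacian. In the sense of distributions, for $i\ne j$,
$$
\partial_i\partial_jU=-\omega_{ij}(h_i)\,\boldsymbol\delta(h_i-h_j),
$$
where $\boldsymbol\delta$ is the Dirac distribution and
$$
\omega_{ij}(z)=\big|\{a\in K_i\cap K_j:\ h_l>z\ \text{ for all }l\in K_a\setminus\{i,j\}\}\big| .
$$
The rows of the Hessian of $U$ sum to zero. With $q_{ij}=\partial_i\varphi-\partial_j\varphi$, two integrations by parts give
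$$
\langle(\mathcal L\varphi)^2\rangle=\sum_{i,j}\langle(\partial_i\partial_j\varphi)^2\rangle+\sum_{i<j}\big\langle\omega_{ij}(h_i)\,\boldsymbol\delta(h_i-h_j)\,q_{ij}^2\big\rangle .\tag{B.2}
$$
To justify this, mollify $U$. The energies converge uniformly, their gradients converge boundedly almost everywhere, and their Hessians converge weakly as measures.

The functions $\mathcal L\varphi$ are dense among the square-integrable functions of mean zero (cf. [12]). Indeed, suppose that $w$ is orthogonal to all of them. Then $\nabla^2(we^{-U})=-{\rm div}(we^{-U}\nabla U)$, so $w$ is locally in the Sobolev space $H^1$ and ${\rm div}(e^{-U}\nabla w)=0$. Testing against $\kappa^2w$, with $\kappa$ a cutoff function, gives $\langle\kappa^2|\nabla w|^2\rangle\le4\langle w^2|\nabla\kappa|^2\rangle$. Removing the cutoff shows that $w$ is constant.

For $e=(Q,Q')$, let $i$ and $j$ be the sites where $h$ is smallest in $Q$ and in $Q'$, and write $q_e=q_{ij}$. Define
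$$
\mathcal E_e=\big\langle(\partial_iq_{ij})^2+(\partial_jq_{ij})^2+\omega_{ij}(h_i)\,\boldsymbol\delta(h_i-h_j)\,q_{ij}^2\big\rangle .
$$
Each cell has $2D$ neighbours, so (B.2) implies $\sum_e\mathcal E_e\le C\langle(\mathcal L\varphi)^2\rangle$. Moreover
$$
-\langle F\mathcal L\varphi\rangle=\langle\nabla F\cdot\nabla\varphi\rangle=\sum_eJ_e\langle q_e\rangle .
$$
By the Cauchy–Schwarz inequality and density, (B.1) will follow from
$$
\langle q_e\rangle^2\le C\,\mathcal E_e.\tag{B.3}
$$

**Proof of (B.3).** The idea is to lower the two minima until they meet at a level where the Hessian couples them.

Fix $i\in Q$, $j\in Q'$ and all other heights, one of which is set to zero to remove the additive constant. Write $(x,y)=(h_i,h_j)$ and $q=q_{ij}$, and let $p(x,y)$ be the density. The set on which $i,j$ are the two minimizing sites is a quadrant, stable under decreasing $x$ or $y$.

The function $\omega=\omega_{ij}$ is nonincreasing and right-continuous. For $(x,y)$ in the quadrant, put
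$$
\zeta=\sup\{z:\omega(z)>\vartheta\},\qquad z_*=\min(x,y,\zeta),\qquad T=2+\max(x,y)-z_* .
$$
Follow the path $(x,y)\to(x,z)\to(z,z)$ and average over $z\in(z_*-1,z_*)$. Since $\omega(z)>\vartheta$ on this interval,
$$
\begin{aligned}
q(x,y)^2\le{}&3T\int_{z_*-1}^y(\partial_jq)^2(x,y')\,dy'
+3T\int_{z_*-1}^{z_*}dz\int_z^x(\partial_iq)^2(x',z)\,dx'\\
&+\frac3\vartheta\int_{z_*-1}^{z_*}\omega(z)\,q(z,z)^2\,dz .
\end{aligned}\tag{B.4}
$$

We next compare the density along these paths with $p(x,y)$. Evaluate $m$, and its oscillation $\Omega$ over the ball of (i) centred at $Q$, at the starting point $(x,y)$. Two facts are needed.

- We have $z_*\ge\min_{K_i\cup K_j}m$. This is clear for $x$ and $y$. It holds for $\zeta$ because, below that minimum, $\omega=|K_i\cap K_j|>\vartheta$.
- The set of $a\in K_i\cup K_j$ with $m_a>z_*$ has volume at most $2\vartheta$. The symmetric difference contributes at most $\vartheta$. The intersection contributes nothing if $z_*=\min(x,y)$, and at most $\omega(\zeta)\le\vartheta$ if $z_*=\zeta$.

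Along the paths $\int h$ decreases, and $m_a$ stays at least $\min(m_a,z_*-1)$. The energy $U$ thus increases by at most
$$
\int_{K_i\cup K_j}(m-z_*+1)_+\le2\vartheta\Omega+3 .
$$
So $p(x,y)e^{-2\vartheta\Omega}$ is at most $e^3$ times the density at any point of the paths.

Multiply (B.4) by $p(x,y)e^{-2\vartheta\Omega}T^{-4}$ and integrate over the quadrant. If $r$ is the maximum-norm distance from $(x,y)$ to a point of a path, then $T\ge1+r$. The function $(1+r)^{-3}$ is integrable on both the line and the plane. We may therefore exchange the order of integration and integrate out the starting point at a bounded cost. After integrating over the other heights and summing over $i,j$, we obtain
$$
\big\langle q_e^2\,T^{-4}e^{-2\vartheta\Omega}\big\rangle\le C\,\mathcal E_e .
$$
By (i) and (ii), $T$ has bounded moments of all orders. Since $4\vartheta<\gamma_0$, it follows that $\langle T^4e^{2\vartheta\Omega}\rangle\le C$. The Cauchy–Schwarz inequality now proves (B.3), and hence (B.1).

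**Fourier coefficients.** Let $z(u)=z_Q$ for $u\in Q$, and $\hat z(k)=L^{-D}\int z(u)e^{-ik\cdot u}du$. For $0<|k|\le1$ we have $\hat z(k)=\sum_Qf_Qz_Q$, with $\sum_Q|f_Q|^2\le CL^{-D}$. The vector $f$ is an eigenvector of the graph Laplacian of the cells, with eigenvalue $\nu_k\ge\gamma k^2$.

Choose $J_e=(f_Q-f_{Q'})/\nu_k$. Then $F=\hat z(k)$ and $\sum|J_e|^2=\sum|f_Q|^2/\nu_k$. The mean of $F$ vanishes by translation invariance, so (B.1) gives $\langle|\hat z(k)|^2\rangle\le CL^{-D}k^{-2}$.

Finally, (ii) gives $\|G-z\|\le C$ and, with Parseval's identity,
$$
\sum_{|k|>1}\langle|\hat z(k)|^2\rangle\le C\int_{|y|\le1}\|z(\cdot+y)-z\|^2\,dy\le C .
$$
This proves (8).

## Appendix C. Proof of the response estimate (13)

Here we work without the mesh. For the $j$-th arrival, let $b_j=H'-H$ and $V_j=\{b_j>0\}$. Let $P_j$ replace a function on $V_j$ by its mean over $V_j$, leaving it unchanged elsewhere. This is an orthogonal projection in $L^2$ which preserves positivity and integrals.

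For fixed arrival positions and depths, $H_s(u)$ is continuous and piecewise linear in the marks. Differentiating (4) shows that, almost surely, a variation $\dot H$ becomes $P_j\dot H+\dot\eta_j\mathbf 1_{V_j}/|V_j|$. Hence
$$
R_j:=\eta_j\frac{\partial H_s}{\partial\eta_j}=\cdots P_{j+1}P_jb_j\ \ge0,\qquad\int R_j=\eta_j ,
$$
where the product runs over the arrivals up to depth $s$.

For an exponential variable, $\langle(\eta-1)f(\eta)\rangle=\langle\eta f'(\eta)\rangle$. With $e_k(u)=e^{ik\cdot u}$ and $s_0=s-\ell$, the left side of (13) therefore equals
$$
{\rm Re}\,\Big\langle\sum_{s_0<s_j\le s}e_k(a_j)R_j(0)\Big\rangle .\tag{C.1}
$$

Let $\Psi_r$ start from $\Psi_{s_0}=0$ and change at each arrival by $\Psi'=P_j(\Psi+e_kb_j)$. Since $|e_k-e_k(a_j)|\le C|k|$ on the window,
$$
\Big|\Psi_s-\sum_je_k(a_j)R_j\Big|\le C|k|\sum_jR_j .\tag{C.2}
$$
The right side has mean $C|k|\ell$.

We compare $\Psi_r$ with $\Theta_r=e_k\,(H_r-s_0)$. At an arrival,
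$$
\Psi'-\Theta'=P_j(\Psi-\Theta)-(1-P_j)\Theta' .
$$
The two terms on the right are orthogonal, and $H'=Z$ on $V_j$. So $\int|\Psi-\Theta|^2$ increases by at most
$$
\int|(1-P_j)\Theta'|^2\le Ck^2|V_j|(Z-s_0)^2\le Ck^2\Big(\int_{a_j+K}(H-s_0)^2+\eta_j^2\Big).
$$
In the last step we used $H\le Z\le\int_{a_j+K}H+\eta_j$ on $V_j$.

By (12), and by monotonicity in $r$ when $r$ is not large, $\|H_r-r\|^2\le C\Phi$ for all $r\le s$. Each arrival is independent of the profile that precedes it. Summing and averaging therefore gives
$$
\|\Psi_s-\Theta_s\|^2\le C\Phi+Ck^2\ell(\ell^2+\Phi),\qquad\|\Theta_s-\ell e_k\|^2\le C\Phi .
$$

Translation invariance implies $\langle\Psi_s(u)\rangle=e_k(u)\langle\Psi_s(0)\rangle$, so $|\langle\Psi_s(0)\rangle-\ell|\le\|\Psi_s-\ell e_k\|$. Combine this with (C.2). In the range of (13), where $\ell\ge1$ and $k^2\ell\le1$, the quantity (C.1) differs from $\ell$ by at most
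$$
C\big(\sqrt\Phi+|k|\ell^{3/2}\big)\le C\big(\gamma_1+\sqrt{\gamma_1}\big)\,\ell .
$$
A small enough $\gamma_1$ makes this at most $\ell/2$, which proves (13).
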